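\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newcommand{\wh}{\widehat}
\newcommand{\Lg}[1]{{}^L\!#1}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\DL}{DL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title{Factorization of semisimple Langlands parameters through maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a quasi-split group over a $p$-adic field, possibly wildly ramified. We prove the following.
\begin{itemize}
\item Semisimple mod $p$ $L$-parameters are in bijection with stable classes of maximally split pairs $(S,\chi)$, where $S$ is a maximally unramified maximal torus and $\chi$ is a character.
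\item In coefficient characteristic other than $p$, all semisimple $L$-parameters factor through $L$-groups of maximal tori if and only if $p$ does not divide the order of the Weyl group. We also find the exact condition for elliptic parameters.
\end{itemize}
We further determine, in every characteristic, the finite groups all of whose completely reducible actions on reductive groups stabilize a maximal torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we find the exact range of validity of Lin's factorization theorem for semisimple Langlands parameters \cite{Lin23}, and for mod $p$ coefficients we strengthen it to a classification.

Let $F/\bQ_p$ be a finite extension, with Weil, inertia and wild inertia groups $W_F\supset I_F\supset P_F$. Let $G$ be \emph{any} quasi-split connected reductive $F$-group, with absolute Weyl group $\Omega$. Let $\wh G$ be the pinned dual group over an algebraically closed field $k$, and put $\Lg G=\wh G\rtimes W_F$. An \emph{$L$-parameter} is a homomorphism $\rho:w\mapsto c(w)\rtimes w$ whose cocycle $c$ is trivial on an open subgroup of $I_F$.

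An action of a group on a connected reductive group is \emph{completely reducible} if every stable parabolic subgroup has a stable Levi subgroup. It is \emph{irreducible} if no proper parabolic subgroup is stable. A parameter makes $W_F$ act on $\wh G$ by conjugation, and is \emph{semisimple} (resp.\ \emph{elliptic}) if this action is completely reducible (resp.\ irreducible). We call it \emph{toral} if it factors through an $L$-embedding $\Lg S\to\Lg G$ for a maximal $F$-torus $S\subset G$.

\subsection{Motivation}
For $G$ tamely ramified and $k=\bar\bF_p$, Lin proves that every semisimple parameter factors through the Langlands--Shelstad embedding of a maximally unramified torus \cite[Theorem 1]{Lin23}. This underlies the lifting theorems of loc.\ cit.\ and of \cite{Ao25} for tame groups. Lin shows that the factorization is not unique, and obtains a bijection only after restricting to inertia. Wild groups and mod $\ell$ coefficients are left open as Questions A and B there. For the factorization theorem, we answer both.

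\subsection{Mod $p$ Langlands parameters}\label{intro:p}
Take $k=\bar\bF_p$. A maximal $F$-torus $S$ is \emph{maximally unramified} if $I_F$ preserves a positive system of its roots. A \emph{Deligne--Lusztig datum} $(S,\chi)$ is such a torus with a smooth character $\chi:S(F)\to k^\times$. It has a parameter $\DL(S,\chi)=\Lg j\circ\rho_\chi$, where $\rho_\chi$ is the parameter of $\chi$ and $\Lg j$ is the Langlands--Shelstad embedding for unramified $\chi$-data. Two data are \emph{stably conjugate} if an element of $G(\bar F)$ induces an $F$-isomorphism of the tori matching the characters.

For a root $\alpha$ of $S$ with field of definition $F_\alpha$, put
\[\chi_\alpha=\chi\circ \mathrm{Nm}_{F_\alpha/F}\circ\alpha^\vee:F_\alpha^\times\to k^\times.\]
Call $\alpha$ \emph{singular} if $\chi_\alpha$ is unramified, or if $\chi_\alpha^2$ is unramified and $\alpha+\gamma\alpha$ is a root for some $\gamma\in I_F$. Call $(S,\chi)$ \emph{maximally split} if no singular root is trivial on the maximal split subtorus of $S$. These notions are modelled on the maximally split pairs of \cite[\S5]{DL76} and the non-singular characters of \cite{Kal19}.

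\begin{thm}[Theorem \ref{thm:DL}]\label{A}
The map $\DL$ induces a bijection from stable conjugacy classes of maximally split Deligne--Lusztig data to $\wh G$-conjugacy classes of semisimple mod $p$ $L$-parameters. The elliptic parameters correspond to the data with $S$ elliptic and no singular root.
\end{thm}

The inertial correspondence also extends to all $G$ (Corollary \ref{cor:inertial}).

\subsection{Other coefficient fields}
Write $G_{\rm ad}=\prod_i\mathrm{Res}_{F_i/F}G_i$ with $G_i$ absolutely simple, and let $\Omega_i$ be the absolute Weyl group of $G_i$.

\begin{thm}[Theorems \ref{thm:fact}, \ref{thm:suff} and \ref{thm:nec}]\label{B}
If $\chr k=p$, all semisimple parameters are toral. Suppose $\chr k\ne p$.
\begin{enumerate}
\item All semisimple parameters are toral if and only if $p\nmid|\Omega|$.
\item All elliptic parameters are toral if and only if every $G_i$ with $p\mid|\Omega_i|$ is
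\begin{equation}\label{star}
\text{split, of type $A_{n-1}$ with $p\nmid n$, or $D_p$, or $E_6$ with $p=5$.}\tag{$*$}
\end{equation}
\end{enumerate}
\end{thm}

In characteristic $0$, the sufficiency of $p\nmid|\Omega|$ is a known consequence of \cite{BS53}; see \cite[\S4.1]{Kal19}. Related results for mod $\ell$ coefficients are in \cite[\S10.1]{CF26}. Complex parameters of $\GL_n$ are classical, and our counterexamples start from Koch's description of primitive representations by symplectic modules \cite{Koch77}. The types in \eqref{star} also appear in Fintzen's study of tame tori \cite{Fi21}.

\subsection{Simultaneous diagonalization}
Two theorems provide stable maximal tori. The Borel--Serre theorem treats finite supersolvable groups of order prime to $\chr k$ (\cite{BS53}, \cite[Theorem $3''$]{Se07}). Lin's theorem treats completely reducible groups $\langle\sigma,\tau\rangle$ with $\sigma\tau\sigma^{-1}=\tau^q$ and $\tau$ semisimple \cite[Theorem 3]{Lin23}. We remove the hypothesis on $\tau$ in Corollary \ref{cor:meta}. For finite groups we obtain the best possible statement.

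Call a chief factor $V$ of a finite solvable group $\Delta$ \emph{exceptional} if it is not cyclic and at least one of the following holds:
\begin{itemize}
\item[(E1)] $|V|$ is even;
\item[(E2)] $\Delta$ preserves a nondegenerate alternating form on $V$ up to sign;
\item[(E3)] $|V|$ is $27$ or $125$.
\end{itemize}

\begin{thm}[Theorem \ref{thm:BS}]\label{C}
For a finite group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item Every completely reducible action of $\Gamma$ on a connected reductive $k$-group stabilizes a maximal torus.
\item $\Gamma$ is solvable, and no subgroup of $\Gamma$ has an exceptional chief factor of order invertible in $k$.
\end{enumerate}
\end{thm}

For example, $\bF_{25}\rtimes\mu_8$ and $\bF_{343}\rtimes\mu_{19}$ satisfy (1), although they are not supersolvable. Condition (E3) comes from Alekseevskii's Jordan subgroups of $F_4$ and $E_8$ \cite{Al74}.

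\subsection{Notation and conventions}
Algebraic groups over $k$ are reduced and identified with their $k$-points. We write $H^{\Gamma\circ}$ for the neutral component of the fixed group of $\Gamma$. A cocharacter $\lambda$ defines a parabolic subgroup $P_H(\lambda)$, with unipotent radical $U_H(\lambda)$ and Levi subgroup $Z_H(\lambda)$. The Borel pair of the pinning of $\wh G$ is $(\wh B,\wh T)$. A \emph{section} of a group is a quotient of a subgroup. An action is \emph{primitive} if it is irreducible and stabilizes no maximal torus.

\section{Solvable actions on reductive groups}

In this section a group $\Gamma$ acts on a connected reductive $k$-group $H$.

\subsection{Complete reducibility}
For a parabolic $P$ with Levi $L$, let $\lambda_{P,L}$ be the sum of the coroots of the roots in $R_u(P)$, for any maximal torus of $L$. This is a central cocharacter of $L$ defining $P$ and $L$, and it is fixed by every automorphism preserving both. Hence our notion of complete reducibility agrees with the cocharacter definitions of \cite{Lin23} and \cite[\S6]{BMR05}, applied in $\Aut(H_{\rm ad})$ or in a finite form of $\Lg G$.

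\subsubsection{Facts}\label{facts}
If $\Gamma$ acts completely reducibly, then so do its normal subgroups, and $H^{\Gamma\circ}$ is reductive. A finite group of order invertible in $k$ always acts completely reducibly. See \cite[Theorem 3.10, Proposition 3.12, Lemma 2.6, \S6.3]{BMR05}. Every automorphism of $H$ stabilizes a Borel subgroup \cite[Theorem 7.2]{St68}.

\subsubsection{Coinduction}\label{coind}
If a subgroup $\Delta\subset\Gamma$ of finite index acts on $H'$, then $\Gamma$ acts on the coinduced group $(H')^{[\Gamma:\Delta]}$. Its stable parabolics, Levis and maximal tori correspond, by projection, to the $\Delta$-stable ones of $H'$. Every action on an adjoint or simply connected group is a product of actions coinduced from simple factors. So questions about these stable subgroups reduce to simple groups, of either isogeny type.

\medskip
The next three lemmas are essentially known; compare \cite{BMR05,BMR08}.

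\subsubsection{Lemma}\label{lem:pair}
An action stabilizing a Borel pair $(B,T)$ is completely reducible.
\begin{proof}
Let $P$ be a stable parabolic. By the Bruhat decomposition, exactly one $B$-conjugate $P'$ of $P$ contains $T$. So $P'$, its Levi $L'\supset T$ and its opposite $P''$ are stable. We have $P=uP'u^{-1}$ for a unique $u\in R_u(B)\cap R_u(P'')$. Thus $u$ is fixed, and $uL'u^{-1}$ is a stable Levi of $P$.
\end{proof}

\subsubsection{Lemma}\label{lem:levi}
Suppose $\Gamma$ acts completely reducibly, and let $A$ be a maximal torus of $H^{\Gamma\circ}$. Then $\Gamma$ acts irreducibly on $Z_H(A)$. If $\Gamma$ stabilizes a Borel subgroup, then $Z_H(A)$ is a maximal torus contained in a stable Borel subgroup.
\begin{proof}
Let $P$ be any minimal stable parabolic and $L$ a stable Levi of $P$. The action on $L$ is irreducible, so every fixed cocharacter of $L$ is central. The torus $A'=Z(L)^{\Gamma\circ}$ contains the image of $\lambda_{P,L}$, so $Z_H(A')=L$. Hence $A'$ is a maximal torus of $H^{\Gamma\circ}$, and is conjugate to $A$ under that group.
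\end{proof}

\subsubsection{Lemma}\label{lem:cliff}
Let $N\subset\Gamma$ be normal. Then $\Gamma$ acts completely reducibly on $H$ if and only if $N$ does and $\Gamma$ acts completely reducibly on $C=H^{N\circ}$.
\begin{proof}
By \ref{facts} we may assume that $N$ acts completely reducibly, so that $C$ is reductive. For a cocharacter $\lambda$ of $C$, put $P=P_H(\lambda)$ and $Q=P\cap C=P_C(\lambda)$. The group $U_H(\lambda)^N$ is contracted by $\lambda$, hence connected, hence equal to $U_C(\lambda)$. It acts simply transitively on the $N$-stable Levis of $P$ and on the Levis of $Q$. So $L\mapsto L\cap C$ is a bijection between these sets. If $P$ is $\Gamma$-stable, it follows that $P$ has a $\Gamma$-stable Levi exactly when $Q$ does.

Every $\Gamma$-stable parabolic $P$ of $H$ arises in this way: take $\lambda=\lambda_{P,L}$ with $L$ stable under $N$. Every $\Gamma$-stable parabolic $Q$ of $C$ arises from a $\Gamma$-stable $P$: take $\lambda=\lambda_{Q,L}$ for any Levi $L$ of $Q$, and note that its $\Gamma$-translates are $R_u(Q)$-conjugate to it.
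\end{proof}

\subsubsection{Lemma}\label{lem:ell}
Let $\chr k=\ell>0$ and let $\Gamma$ be a finite $\ell$-group. Then $\Gamma$ stabilizes a Borel subgroup. If $\Gamma$ stabilizes a Borel pair and $H^{\Gamma\circ}$ is a torus, then $H$ is a torus.
\begin{proof}
The action on the split model of $H$ is defined over a finitely generated $\bF_\ell$-algebra $R\subset k$. Over each closed point of $\operatorname{Spec}R$, the number of rational Borel subgroups is $1$ mod $\ell$, so one is fixed. The fixed locus in the flag scheme is proper over $R$. It therefore surjects onto $\operatorname{Spec}R$, and has a $k$-point over the generic point.

If $(B,T)$ is stable, then $R_u(B)^\Gamma$ is contracted by $\lambda_{B,T}$, so is connected. It is thus trivial when $H^{\Gamma\circ}$ is a torus. But if $R_u(B)\ne1$, the $\ell$-torsion of its centre is a nonzero $\bF_\ell$-vector space, and so has a nonzero fixed vector.
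\end{proof}

\subsection{Adapted tori}

\subsubsection{Definition}
Let $1=\Gamma_0\subset\dots\subset\Gamma_n=\Gamma$ be normal subgroups of $\Gamma$, and put $H_i=H^{\Gamma_i\circ}$. A maximal torus $T\subset H$ is \emph{adapted} to this series if $T_i=(T\cap H_i)^\circ$ is a maximal torus of $H_i$ for every $i$.

\subsubsection{Proposition}\label{prop:adapted}
Suppose that $\Gamma$ acts completely reducibly and that each $\Gamma_{i+1}$ stabilizes a Borel subgroup of $H_i$. Then adapted tori exist and form one $H_n$-conjugacy class. If $T$ is adapted, then $T_i=Z_{H_i}(T_{i+1})$, and $T_i$ is $\Gamma$-stable and lies in a $\Gamma_{i+1}$-stable Borel subgroup of $H_i$.

The hypothesis on $\Gamma_{i+1}$ holds if it acts on $H_i$ through a cyclic group, or through a finite $\ell$-group with $\ell=\chr k$.
\begin{proof}
By Lemma \ref{lem:cliff}, $\Gamma_{i+1}$ acts completely reducibly on the reductive group $H_i$, with connected fixed group $H_{i+1}$. By Lemma \ref{lem:levi}, each maximal torus of $H_{i+1}$ lies in a unique maximal torus of $H_i$, namely its centralizer, which lies in a stable Borel subgroup. So adapted tori correspond bijectively to maximal tori of $H_n$. These are conjugate, and are fixed by $\Gamma$. The last assertion follows from \ref{facts} and Lemma \ref{lem:ell}.
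\end{proof}

For groups of order prime to $\chr k$, this iteration of centralizers appears in \cite{Se07} and \cite[\S3]{BDR17}.

\subsubsection{Corollary}\label{cor:meta}
Let $\sigma,\tau\in\Aut(H)$ satisfy $\sigma\tau\sigma^{-1}=\tau^q$, and suppose $\langle\sigma,\tau\rangle$ acts completely reducibly. Then there is a $\tau$-stable Borel pair whose torus is $\sigma$-stable.
\begin{proof}
We may take $H$ adjoint. The Zariski closure $N$ of $\langle\tau\rangle$ contains $\sigma N\sigma^{-1}$, hence equals it. It stabilizes every $\tau$-stable Borel subgroup. Apply the proposition to $1\subset N\subset N\langle\sigma\rangle$.
\end{proof}

\subsection{The exact range of the Borel--Serre theorem}

\subsubsection{Elementary abelian subgroups}\label{griess}
We use the following results; see \cite[Theorem 2.28]{St75}, \cite{Gr91}, \cite[\S8]{AGMV08}, and \cite[\S3.1]{ADL23} for independence of the characteristic. Let $r\ne\chr k$ be an odd prime, let $H$ be simple and adjoint, and let $V\subset H$ be an elementary abelian $r$-group contained in no torus. Then one of the following holds:
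\begin{itemize}
\item $H$ has type $A$;
\item $r=3$, $H$ has type $F_4$, $E_6$, $E_7$ or $E_8$, and $|V|\le3^5$;
\item $r=5$, $H$ has type $E_8$, and $|V|=5^3$.
\end{itemize}
For $(H,r)=(F_4,3)$ and $(E_8,5)$, there is such a $V$ of order $r^3$ with $Z_H(V)=V$ and $N_H(V)/V=\SL(V)$.

\subsubsection{The Heisenberg construction}\label{heis}
Let $r\neq\chr k$ be an odd prime and $V\ne0$ a symplectic $\bF_r$-space of order $m^2$. Let $K\subset\GL(V)$ be irreducible and multiply the form by a character $\epsilon:K\to\{\pm1\}$. Fix $\zeta\in k^\times$ of order $r$. The algebra with basis $(e_v)_{v\in V}$ and product $e_ve_w=\zeta^{\langle v,w\rangle}e_{v+w}$ is $M_m(k)$, and $\det e_v=1$. The linear map $a_g:e_v\mapsto e_{\epsilon(g)gv}$ is an automorphism if $\epsilon(g)=1$, and an anti-automorphism otherwise. So $g*x=a_g(x)^{\epsilon(g)}$ is an action of $K$ on $\SL_m$ with $g*e_v=e_{gv}$. Letting $v$ act by conjugation by $e_v$, we get an action of $V\rtimes K$.

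This action is primitive. It is irreducible because the $e_v$ span $M_m(k)$. If $T$ were a stable maximal torus, then $\{v:e_v\in T\}$ would be isotropic and $K$-stable, hence zero. The abelian group $V$ of order $m^2$ would then act faithfully and transitively on the $m$ eigenlines of $T$, which is impossible.

\subsubsection{Lemma}\label{lem:section}
Let $\Gamma$ be finite and solvable, $V$ a minimal normal subgroup, and $K$ the image of $\Gamma$ in $\GL(V)$. If $K\ne1$, then $V\rtimes K$ is a section of $\Gamma$.
\begin{proof}
A minimal normal subgroup of $K$ is an $s$-group for a prime $s$, and fixes no nonzero vector of $V$. In particular $s\nmid|V|$. Let $Q$ be a Sylow $s$-subgroup of its preimage in $\Gamma$. By the Frattini argument, $D=N_\Gamma(Q)$ surjects onto $K$. As $[D\cap V,Q]\subset Q\cap V=1$, we have $D\cap V=1$. Hence $VD/Z_D(V)\cong V\rtimes K$.
\end{proof}

\subsubsection{Theorem}\label{thm:BS}
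Conditions (1) and (2) of Theorem \ref{C} are equivalent.
\begin{proof}
Both conditions pass to sections; for (1), use \ref{coind}.

\emph{(1) implies solvability.} We follow Taketa's argument. Suppose $\Gamma$ is nonabelian simple, and take a nontrivial irreducible $k$-representation of least dimension $d$. By (1) for $\GL_d$, the group $\Gamma$ permutes $d>1$ lines transitively. The composition factors of the permutation module have dimension less than $d$, so are trivial. Then $\Gamma$ is nilpotent, a contradiction.

\emph{(1) excludes exceptional chief factors.} By Lemma \ref{lem:section} we may suppose $\Gamma=V\rtimes K$, where $K\subset\GL(V)$ is irreducible and $V$ is an exceptional $r$-group with $r\ne\chr k$. It suffices to find a primitive action of a subgroup.

If $r=2$, take $g\in K$ of odd prime order $s$, and a character $V\to\{\pm1\}$ not fixed by $g$. The induced representation of $V\rtimes\langle g\rangle$ is irreducible and orthogonal of dimension $s$. The resulting action on $\mathrm{SO}_s$ is primitive, since a stable maximal torus would have a stable zero weight line.

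If $r$ is odd and (E2) holds, use \ref{heis}.

If (E3) holds, then $K'=K\cap\SL(V)$ is still irreducible. Otherwise, as $K/K'$ is a $2$-group and $\dim V=3$, Clifford's theorem makes $K'$ scalar, hence trivial; then $K$ is cyclic of order dividing $r-1$, hence reducible. Embed $V$ in $H=F_4$ or $E_8$ as in \ref{griess}. The preimage of $K'$ in $N_H(V)$ is isomorphic to $V\rtimes K'$, by Lemma \ref{lem:section} and comparison of orders. It acts irreducibly, because $V$ does by \ref{facts} and Lemma \ref{lem:levi}. If it stabilized a maximal torus $T$, then $V\cap T$ would be $K'$-stable and proper, hence trivial. But $r^3$ does not divide the order of the Weyl group.

\emph{(2) implies (1).} Take a counterexample with $|\Gamma|+\dim H$ minimal. By \ref{coind}, we may take $H$ simple and adjoint, and the action is faithful. Let $V$ be a minimal normal subgroup of $\Gamma$; it is an elementary abelian $r$-group. By Lemma \ref{lem:cliff} and minimality, $\Gamma/V$ stabilizes a maximal torus $A$ of $H^{V\circ}$. By Lemma \ref{lem:levi}, $V$ acts irreducibly on $Z_H(A)$, and therefore so does $\Gamma$. Minimality forces $Z_H(A)=H$. Thus $H^{V\circ}=1$ and $V$ acts irreducibly on $H$.

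In particular $V$ stabilizes no Borel subgroup. So $V$ is not cyclic and $r\ne\chr k$, by \ref{facts} and Lemma \ref{lem:ell}. By (2), $V$ is not exceptional, so $r$ is odd. The Sylow subgroups of $\operatorname{Out}(H)$ are cyclic, so $V\cap H\ne1$, and hence $V\subset H$. Now \ref{griess} applies.

If $H=\PGL_m$, lift $V$ to $\GL_m$ and consider the commutator pairing on $V$. It is nondegenerate by Schur's lemma. Inner automorphisms preserve it and outer ones invert it. So (E2) holds, a contradiction.

Since (E3) fails, and (E2) is automatic for $|V|=9$, there remains the case $r=3$, $\dim V\in\{4,5\}$ and $\dim H\in\{52,78,133,248\}$. Let $K$ be the image of $\Gamma$ in $\GL(V)$. The primes dividing $|K|$ are among $2,3,5,11,13$. An element $g\in K$ of order $4$, $5$ or $13$ would have a constituent $\bF_9$, $\bF_{81}$ or $\bF_{27}$ in $V$. This would be an exceptional chief factor of the preimage of $\langle g\rangle$ in $\Gamma$; for $\bF_{81}$ use the form $\operatorname{Tr}(\delta xy^9)$, where $\delta^9=-\delta\neq0$. So $K$ has no such elements.

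By irreducibility, $K$ has no nontrivial normal $3$-subgroup. A nontrivial normal $11$-subgroup would fix no nontrivial character of $V$. Since $(\operatorname{Lie}H)^V=0$, it would permute the weight spaces of $V$ in $\operatorname{Lie}H$ in orbits of length divisible by $11$, whereas $11\nmid\dim H$. So the Fitting subgroup $E$ of $K$ is a $2$-group. The Sylow $2$-subgroups have exponent at most $2$, so are abelian, and $Z_K(E)\subset E$ by solvability. Hence $E$ is a Sylow $2$-subgroup, and is diagonalizable over $\bF_3$. The number of its eigenspaces divides both $\dim V$ and $|K/E|$, and the latter is prime to $10$. So $E$ is scalar, and $K=Z_K(E)=E$. This contradicts irreducibility.
\end{proof}

\section{Langlands--Shelstad factorization in characteristic $p$}

\subsection{Maximal tori and $L$-embeddings}

\subsubsection{Admissible embeddings}\label{adm}
Let $S\subset G$ be a maximal $F$-torus. A Borel subgroup over $\bar F$ containing $S$ identifies $\wh S$ with $\wh T$. The $\wh G$-conjugates of this embedding are called \emph{admissible}. An $F$-isomorphism of maximal tori is induced by $G(\bar F)$ exactly when its dual respects admissible embeddings.

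Suppose a parameter $\rho$ stabilizes a maximal torus $T\subset\wh G$. By \cite[Corollary 2.2]{Kot82}, there are an $S$ and a $W_F$-equivariant admissible isomorphism $\wh S\cong T$. It extends to an $L$-embedding, for instance $s\rtimes w\mapsto s\rho(w)$. Since $T$ is its own centralizer, all extensions have the same image, and $\rho$ factors through each. In particular, \emph{a parameter is toral if and only if it stabilizes a maximal torus}.

\subsubsection{Lemma}\label{lem:LS}
For $S$ maximally unramified, the unramified $\chi$-data define a conjugacy class of $L$-embeddings $\Lg j:\Lg S\to\Lg G$ over $k$, compatibly with stable conjugation of tori. Some member satisfies $\Lg j(\wh S)=\wh T$ and $\Lg j(1\rtimes w)=1\rtimes w$ for all $w\in I_F$.
\begin{proof}
No element of $I_F$ negates a root, so unramified $\chi$-data exist, with values $\pm1$. Over $\bC$ the first assertion is \cite[\S2.6]{LS87}, which needs no tameness. There
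\[\Lg j(1\rtimes w)=\mathsf r(w)\,n(\omega_S(w))\rtimes w,\]
where $\omega_S$ is the Weyl cocycle of $S$ and $n$ is the Tits section. As Lin observes, both factors are defined over $\bZ$, so the formula makes sense over $k$. Two such embeddings that are conjugate over $\bC$ are conjugate by some $t\,n(\omega)$ with $t\in\wh T(\bC)$. We can take $t$ of finite order, because the torsion of $\bC^\times$ is a direct factor. So they are conjugate over $k$.

For the second assertion, use an $I_F$-stable Borel subgroup containing $S$. Then $\omega_S$ is trivial on $I_F$, and the gauge $\mathsf p$ of positive roots is $I_F$-invariant. For each orbit of pairs $\pm\alpha$, choose the representatives $w_i$ of $W_{F_{\pm\alpha}}\backslash W_F$ in \cite[\S2.5]{LS87} with degrees in $[0,f)$, where $f$ is the residue degree of $F_{\pm\alpha}/F$. For $w\in I_F$, the elements $u_i(w)=w_iww_j^{-1}$ of $W_{F_{\pm\alpha}}$ have degree $0$, so lie in $I_{F_\alpha}$. Hence the $\chi$-data kill them, and the gauge $\mathsf q$ defined by the $w_i$ is $I_F$-invariant. Thus $\mathsf r(w)$ reduces to the change of gauge factor $s_{\mathsf p/\mathsf q}(w)$, which is $1$ since $w$ preserves both gauges.
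\end{proof}

\subsection{Factorization}

\subsubsection{Theorem}\label{thm:fact}
Let $\chr k=p$ and let $\rho$ be semisimple. There is a maximal torus $T\subset\wh G$ adapted to $1\subset I_F\subset W_F$, unique up to conjugation by $Z_{\wh G}(\rho)^\circ$. It is $\rho$-stable and lies in a $\rho(I_F)$-stable Borel subgroup. Consequently $\rho=\Lg j\circ\rho_S$, where $S$ is maximally unramified, $\Lg j$ belongs to the class in Lemma \ref{lem:LS}, and $\Lg j(\wh S)=T$.
\begin{proof}
Proposition \ref{prop:adapted} applies to $1\subset P_F\subset I_F\subset W_F$ acting through $\rho$, and gives tori $T=T_0\supset T_1\supset T_2\supset T_3$. Put $M=Z_{\wh G}(T_2)$. The group $P_F$ stabilizes a Borel pair $(B,T)$, hence the pair $(B\cap M,T)$ of $M$. Moreover $M^{P_F\circ}=T_1$ is a torus. By Lemma \ref{lem:ell}, $M=T$. So a generic cocharacter of $T_2$ defines an $I_F$-stable Borel subgroup containing $T$. Now Proposition \ref{prop:adapted} applies to the shorter series as well, and gives uniqueness. The rest follows from \ref{adm}.
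\end{proof}

\section{The Deligne--Lusztig correspondence}

Here $k=\bar\bF_p$. We use the local Langlands correspondence for tori, a functorial isomorphism from $H^1(W_F,\wh S)$ to the smooth characters $S(F)\to k^\times$ \cite{Bi20}. Together with Lemma \ref{lem:LS}, it shows that $\DL$ is well defined on stable classes.

\subsection{Singular roots}\label{sing}
Fix a datum $(S,\chi)$. Choose $\Lg j$ as in the last sentence of Lemma \ref{lem:LS}, and put $\rho=\Lg j\circ\rho_\chi$. Taking fixed points for the action through $\rho$, set
\[C=\wh G^{I_F\circ},\qquad T_I=\wh T^{I_F\circ},\qquad A=\wh T^{W_F\circ}.\]
Since $\rho(I_F)\subset\wh T\rtimes I_F$ stabilizes $(\wh B,\wh T)$, it acts completely reducibly and $C$ is reductive. Also $Z_{\wh G}(T_I)=\wh T$, so $T_I$ is a maximal torus of $C$.

Group the roots of $\wh T$ into \emph{classes} according to the ray spanned by their restriction to $T_I$. Each class is $\Omega^{I_F}$-conjugate to the set of positive roots spanned by one $I_F$-orbit of simple roots (\cite[\S1]{St68}, \cite[\S4]{ALRR22}). So it is a positive system of type $A_1^m$ or $A_2^m$, with $I_F$ transitive on its base. The Tits lifts of $\Omega^{I_F}$ are fixed by the pinned action of $I_F$. Hence, under the pinned action, the stabilizer in $I_F$ of a root of this base acts trivially on its root group. Write $U_a$ for the group generated by the root groups of a class $a$.

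\subsubsection{Lemma}\label{lem:ray}
We have $U_a^{\rho(I_F)}\ne1$ if and only if $a$ contains $\alpha^\vee$ for a singular root $\alpha$.
\begin{proof}
Evaluating $\alpha^\vee$ on the cocycle of $\rho_\chi$ gives a character $\psi_\alpha$ of $W_{F_\alpha}$. By functoriality, it corresponds to $\chi_\alpha$ under class field theory. The group $U_a$ is a product of $m$ factors permuted transitively by $I_F$. So it suffices to consider one factor and its stabilizer $J\subset I_F$.

In type $A_1^m$, no $\alpha+\gamma\alpha$ is a root, and $J=I_{F_\alpha}$ acts on the root group by $\psi_\alpha$. The claim follows.

In type $A_2^m$, let the factor correspond to the roots $\beta,\beta',\beta+\beta'$. Put $J_0=I_{F_\beta}$, of index $2$ in $J$, and $\psi=\psi_\beta|_{J_0}$. As $\chr k=p$, the character $\psi$ is tame, hence invariant under conjugation by $J$. So $J_0$ acts on the three root groups by $\psi,\psi,\psi^2$. If $\psi^2\ne1$, there is no nontrivial fixed point, and none of the three roots is singular.

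If $\psi^2=1$, then $\beta$ is singular, and we must find a fixed point. If $\psi=1$, then $J$ acts as the pinned involution on the upper unitriangular subgroup of $\SL_3$. Its fixed locus is the curve $x^2=2y$, which is nontrivial in every characteristic. If $\psi$ has order $2$, then $p$ is odd. Take $\gamma\in J$ generating the tame quotient of $J$. Then $\gamma^2$ generates that of $J_0$, so $\psi(\gamma^2)=-1$. For a root vector $X$ of $\beta^\vee$ we get
\[\gamma[X,\gamma X]=[\gamma X,-X]=[X,\gamma X].\]
So $J$ fixes the third root group.
\end{proof}

\subsubsection{Proposition}\label{prop:split}
The following are equivalent:
\begin{enumerate}
\item $(S,\chi)$ is maximally split;
\item $Z_C(A)=T_I$;
\item $\rho$ is semisimple and $\wh T$ is adapted to $1\subset I_F\subset W_F$.
\end{enumerate}
\begin{proof}
Each root group of $(C,T_I)$ lies in the group $U_a$ with the same ray. Conversely, $U_a^{\rho(I_F)}$ is contracted by a cocharacter of $T_I$, so is a connected unipotent subgroup of $C$. By Lemma \ref{lem:ray}, (2) therefore says that $\alpha^\vee|_A\ne1$ for every singular $\alpha$. Now $\alpha^\vee$ is trivial on $A$ exactly when its Galois orbit sums to zero. This is equivalent to the same condition for $\alpha$, that is, to $\alpha$ being trivial on the maximal split subtorus of $S$. So (1) and (2) are equivalent.

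Assume (2). A generic cocharacter of $A$ defines a $W_F$-stable Borel pair of $C$, so $\rho$ is semisimple by Lemmas \ref{lem:pair} and \ref{lem:cliff}. A torus of $Z_{\wh G}(\rho)$ containing $A$ lies in $T_I$, so equals $A$. This gives (3). The converse is part of Proposition \ref{prop:adapted}.
\end{proof}

\subsection{The bijection}

\subsubsection{Theorem}\label{thm:DL}
The map $\DL$ is a bijection from stable classes of maximally split data to conjugacy classes of semisimple parameters. For a maximally split datum, $\DL(S,\chi)$ is elliptic if and only if $S$ is.
\begin{proof}
By Proposition \ref{prop:split}, maximally split data have semisimple parameters. By Theorem \ref{thm:fact} and the same proposition, all semisimple parameters arise.

Suppose two maximally split data have conjugate parameters. After conjugating one embedding, we have $\Lg j\circ\rho_\chi=\Lg j'\circ\rho_{\chi'}=\rho$. The images of $\wh S$ and $\wh S'$ are both adapted. So after conjugating $\Lg j'$ by $Z_{\wh G}(\rho)$, they are the same torus $T$. The resulting isomorphism $\wh S'\to\wh S$ is $W_F$-equivariant and respects admissible embeddings. It is therefore dual to a stable conjugation $f:S\to S'$. By Lemma \ref{lem:LS}, $\Lg j\circ\Lg f$ and $\Lg j'$ are conjugate. They agree on $\wh S'$, so the conjugating element lies in $T$. Hence $\rho_\chi$ and $\Lg f\circ\rho_{\chi'}$ are $\wh S$-conjugate, that is, $\chi=\chi'\circ f$.

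By Lemma \ref{lem:levi}, $\rho$ is elliptic exactly when the maximal torus $A$ of its centralizer is central in $\wh G$. This says that $S$ is elliptic.
\end{proof}

For elliptic $S$, being maximally split means having no singular root. So Theorem \ref{A} is proved.

\subsubsection{Corollary}\label{cor:inertial}
Call two data equivalent if they become stably conjugate over a finite unramified extension, the characters being composed with the norm. Then $(S,\chi)\mapsto\DL(S,\chi)|_{I_F}$ is a bijection from equivalence classes of data to conjugacy classes of restrictions to $I_F$ of semisimple parameters.
\begin{proof}
For any datum, we can multiply the image of Frobenius by an element of $C$ so that it stabilizes a Borel pair of $C$. This gives a semisimple parameter with the same restriction to $I_F$. Surjectivity follows from the theorem.

Two data, normalized as in \ref{sing}, give cocycles $c,c':I_F\to\wh T$. If they are $\wh G$-conjugate, the conjugating element can be chosen to normalize $T_I$, a maximal torus of both centralizers. It then normalizes $\wh T$, with image in $\Omega^{I_F}$. Using Tits lifts, we see that conjugacy means that $c'$ is cohomologous to $\omega c$ for some $\omega\in\Omega^{I_F}$. Over a large unramified extension $E$, the group $W_E$ acts on both dual tori by the pinned action, with the same image as $I_F$. So the stable conjugations $S_E\to S'_E$ correspond exactly to $\Omega^{I_F}$. Finally, a class in $H^1(W_E,\wh T)$ that is trivial on $I_F$ dies on enlarging $E$, as $\wh T$ is a torsion group.
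\end{proof}

\section{Coefficients of characteristic different from $p$}

In this section $\chr k\ne p$.

\subsection{Sufficiency}

\subsubsection{Theorem}\label{thm:suff}
If $p\nmid|\Omega|$, every semisimple parameter is toral. If every $G_i$ with $p\mid|\Omega_i|$ satisfies \eqref{star}, every elliptic parameter is toral.
\begin{proof}
The group $P_F$ acts through a finite $p$-group $\Pi$. By Proposition \ref{prop:adapted}, applied to a chief series, $\Pi$ stabilizes a maximal torus. If $p\nmid|\Omega|$, it fixes one of the $|\Omega|$ Borel subgroups containing that torus. The proposition then applies to $1\subset P_F\subset I_F\subset W_F$, which gives the first assertion.

For the second, by \ref{coind} it remains to treat an irreducible homomorphism $\rho:W_F\to H$, with $H$ adjoint of a type in \eqref{star}. By Lemma \ref{lem:cliff} and Proposition \ref{prop:adapted}, $W_F/P_F$ stabilizes a maximal torus $A$ of $H^{\Pi\circ}$. The Levi subgroup $M=Z_H(A)$ contains $\Pi$, which acts on it irreducibly. Since $\rho(W_F)\subset N_H(M)$, the group $N_H(M)$ fixes no nonzero cocharacter. We show that $M$ is a torus.

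In type $A_{n-1}$, the blocks of $M$ must have equal size. This size divides $n$. It is also the degree of an irreducible projective representation of $\Pi$, hence a power of $p$. So it is $1$.

In the other cases $p^2\nmid|\Omega|$. Take a $\Pi$-stable maximal torus $T\subset M$. By irreducibility, the coroots of $M$ span the $\Pi$-stable complement of the invariants in $X_*(T)\otimes\bQ$. If $M\ne T$, the image of $\Pi$ in $\Omega$ is a Sylow $p$-subgroup, so is generated by a Coxeter element of a Levi subsystem $A_{p-1}$. This subsystem is then the root system of $M$. Its stabilizer in $\Omega$ is $W(A_{p-1})$ in type $D_p$, and $W(A_4)\times W(A_1)$ in type $E_6$ \cite{Ho80}. Both fix a nonzero cocharacter, which is then fixed by $N_H(M)$. This is a contradiction.
\end{proof}

\subsection{Primitive parameters}
Call a cocycle or parameter \emph{finite} if it comes from a finite quotient of $\Gal_F$. We use local Tate duality and the Euler characteristic formula \cite[I.2--I.3]{Mi06}. For a lattice $Y$ with finite Galois action and a prime $r$,
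\begin{equation}\label{H2}
H^2(\Gal_F,Y\otimes\bQ_r/\bZ_r)=0,
\end{equation}
since this group is dual to $H^0(\Gal_F,Y^\vee\otimes\bZ_r(1))=0$.

\subsubsection{Lemma}\label{lem:prim}
Let $\Gal_F$ act continuously on $\SL_p$ by pinned automorphisms. There is a finite $\SL_p$-valued cocycle for which the twisted action is primitive.
\begin{proof}
Let $p=2$, so that the action is trivial. The parameter $W_F\to\SL_2(\bC)$ of a simple supercuspidal representation of $\PGL_2(F)$ is irreducible, with Artin conductor $3$ \cite{BH14}. It is not induced from a quadratic extension: the conductor would be even in the unramified case, and at least $4$ in the ramified case. Its image is finite and solvable, hence binary tetrahedral or binary octahedral. These groups embed in $\SL_2(k)$ and act primitively, since $\chr k\ne2$.

Let $p$ be odd, and let $\epsilon:\Gal_F\to\{\pm1\}$ describe the action. We first find an irreducible two-dimensional $\bF_p$-representation $V$, with determinant $\epsilon$ and image $K$ of order prime to $p$, and a class
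\[0\ne x\in H^1(\Gal_F,V)\quad\text{with}\quad x\cup x=0\in H^2(\Gal_F,\bF_p(\epsilon)).\]
Let $\sigma,\tau$ generate the tame quotient, with $\sigma\tau\sigma^{-1}=\tau^q$ and $q=p^f$. On $V=\bF_{p^2}$, let $\tau$ act by an element outside $\bF_p$ of norm $\epsilon(\tau)$. Let $\sigma$ act by $v\mapsto uv^q$, where $u$ has norm $(-1)^f\epsilon(\sigma)$. Then $\dim H^1\ge2[F:\bQ_p]$. The group $H^2(\Gal_F,\bF_p(\epsilon))$ is zero unless $\epsilon$ is the cyclotomic character, in which case it is a line. A quadratic form over $\bF_p$ in at least three variables has a nontrivial zero. So $x$ exists, except possibly when $F=\bQ_3$ and $\epsilon$ is cyclotomic.

In that case, take instead $V=\mathcal E[3]$, for an elliptic curve $\mathcal E/\bQ_3$ with good supersingular reduction. The image $K$ is the normalizer of a nonsplit Cartan subgroup \cite[\S1.11]{Se72}. The Kummer image of $\mathcal E(\bQ_3)/3$ is nonzero, and is isotropic by Tate duality. Choose $x$ in it.

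Now let $\Gal_F$ act on $\SL_p$ by the action $*$ of \ref{heis}. The coboundary of $w\mapsto e_{x(w)}$ is $\zeta^{x\cup x}$. So a multiple of this cochain by roots of unity is a cocycle. Since $H^1(K,V)=0$ and $V$ is irreducible, $x$ maps the kernel of $\Gal_F\to K$ onto $V$. The twisted action therefore has image $V\rtimes K$, and is primitive. Finally, $*$ and the pinned action differ by a $\PGL_p$-valued cocycle of a group of order prime to $p$, and such a cocycle lifts to $\SL_p$.
\end{proof}

A parameter that is primitive on a Levi subgroup may still stabilize a maximal torus of $\wh G$. A central twist removes this possibility.

\subsubsection{Lemma}\label{lem:twist}
Let $\rho_1$ be a finite parameter that stabilizes a Levi subgroup $M\subset\wh G$ and acts irreducibly on it. Put $A=Z(M)^\circ$. There is a finite $A$-valued cocycle $z$ such that $\rho=z\rho_1$ is semisimple and every $\rho$-stable maximal torus lies in $M$. If $A^{W_F}$ is finite, then $\rho$ is elliptic.
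\begin{proof}
Choose a finite Galois extension $L/F$ such that $W_L$ acts trivially through $\rho_1$. Since $A[p^\infty]$ is Zariski dense in $A$, it contains an element $a$ with $Z_{\wh G}(a^{|\Omega|})^\circ=M$. By the normal basis theorem and the exponential, there is a principal unit $u\in L^\times$ whose Galois conjugates are independent over $\bZ_p$. So there is a smooth character $\mu:L^\times\to A[p^\infty]$ of finite order that sends $u$ to $a$ and its other conjugates to $1$.

Let $z$ represent the corestriction of $\mu$ to $W_F$. On $W_L^{\rm ab}=L^\times$ it is $y\mapsto\prod_{\gamma\in\Gal(L/F)}\gamma\mu(\gamma^{-1}y)$, which sends $u$ to $a$. So $W_L$ acts, via $\rho$, through a finite $p$-subgroup of $A$ containing $a$. This action is completely reducible, with connected fixed group $M$. The parameters $\rho$ and $\rho_1$ act on $M$ in the same way, so $\rho$ is semisimple by Lemma \ref{lem:cliff}.

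A stable maximal torus is normalized by $a$, so contains $a^{|\Omega|}$, so lies in $M$. Every torus centralizing $\rho$ lies in $M$, and is central there by irreducibility. With Lemma \ref{lem:levi}, this gives the last assertion.
\end{proof}

\subsection{Necessity}

\subsubsection{Theorem}\label{thm:nec}
If $p\mid|\Omega_i|$ for some $i$, there is a semisimple parameter that is not toral. If this $G_i$ does not satisfy \eqref{star}, the parameter can be chosen elliptic.
\begin{proof}
First let $\wh G$ be simple and simply connected. Except in type $G_2$ with $p=3$, we construct a finite parameter $\rho_1$ acting primitively on a Levi subgroup $M$, with $(Z(M)^\circ)^{W_F}$ finite unless \eqref{star} holds. Lemma \ref{lem:twist} then gives the required parameter.

\emph{Step 1: three special cases.} If $\wh G=\SL_p$, take $M=\wh G$ and use Lemma \ref{lem:prim}.

Suppose $G$ is split and $\wh G=\SL_{pm}$. Let $M$ have $m$ blocks of size $p$. Take the unramified parameter sending Frobenius to the cyclic block permutation matrix, scaled to have determinant $1$. Its action on $\SL_p^m$ is coinduced from the unramified extension of degree $m$. Twist it by the cocycle given by Lemma \ref{lem:prim} over that extension and Shapiro's lemma.

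For $G_2$ and $p=3$, compose the homomorphism of Lemma \ref{lem:prim} with $\SL_3\subset G_2$. By construction its image contains a Heisenberg group of order $27$. The centre $Z$ of that group is normal in the image, and has connected centralizer $\SL_3$ in $G_2$. The parameter is elliptic by Lemmas \ref{lem:cliff} and \ref{lem:levi}. The Sylow $3$-subgroup of $\Omega$ is abelian, so a stable maximal torus would contain $Z$. It would then lie in $\SL_3$, contrary to primitivity.

\emph{Step 2: reduction to root systems.} In the other cases, let $\Sigma$ be a proper Levi subsystem of type $A_{p-1}$. If $p=2$ and there are two root lengths, require it to be short. Let $M\supset\wh T$ be its Levi subgroup, with derived group $D\cong\SL_p$.

The centre $A$ of $M$ is connected. Indeed, conjugate $\Sigma$ to a subdiagram. The coroot of an adjacent node restricts to a prime-to-$p$ multiple of a fundamental coweight of $\Sigma$. So $X_*(\wh T)$ surjects onto the coweight lattice of $\Sigma$.

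Suppose we are given a finite $\Omega$-valued cocycle whose twisted action $\phi$ on $X_*(\wh T)$ preserves $\Sigma$. The Tits lifts and $\wh T[2^\infty]$ generate an extension of $\Omega$ by $\wh T[2^\infty]$. The latter group is trivial if $\chr k=2$, and otherwise has trivial $H^2$ by \eqref{H2}. So the cocycle lifts to a finite parameter $\rho_0$ normalizing $\wh T$, and hence $M$.

By Lemma \ref{lem:prim}, some primitive action on $D$ has the same outer class as the action of $\rho_0$. The two differ by a finite $\PGL_p$-valued cocycle. By \eqref{H2}, it lifts through the central extension
\[1\to A[p^\infty]\to A[p^\infty]\cdot D\to\PGL_p\to1.\]
Twisting $\rho_0$ by the lift gives $\rho_1$.

\emph{Step 3: choice of $\Sigma$ and $\phi$.} Since $p\mid|\Omega|$ and the cases of Step 1 are excluded, the Dynkin diagram properly contains $A_{p-1}$. Under \eqref{star}, take $\phi$ trivial. Otherwise we choose $\phi$ with no nonzero fixed vector, as follows.
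\begin{itemize}
\item[(a)] Suppose $-1\in\Omega$. Choose $\Sigma$ fixed by the pinned action. This is automatic for split $G$. For ${}^2D_n$ with $n$ even, take it inside the fixed subdiagram $A_{n-2}$. For triality forms, take it inside the $A_2$ spanned by the central simple root and the highest root. Let $\phi$ be the pinned action times a quadratic character that is nontrivial on the kernel of that action. Such a character exists, as $F$ has at least three quadratic extensions. Then $-1$ is in the image of $\phi$.
\item[(b)] Suppose $-1\notin\Omega$ and $G$ is not split. Let $\phi$ act by $\pm1$ through the quadratic splitting field. Every $\Sigma$ is stable.
\item[(c)] Suppose $G$ is split of type $D_n$, with $n\ge5$ odd and $p<n$. Then $p\le n-2$. Put $\Sigma$ on the first $p$ coordinates, and let $s_j$ change the sign of the $j$-th coordinate. Let $\phi$ identify the Galois group of a biquadratic extension with $\langle-s_{n-1},-s_n\rangle\subset\Omega$.
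\item[(d)] Suppose $G$ is split of type $E_6$ and $p\le3$. Let $\phi$ be unramified, sending Frobenius to a Coxeter element of a subsystem $A_1\times A_5$ if $p=2$, or $A_2^3$ if $p=3$. Let $\Sigma$ be the first factor.
\end{itemize}
These cases are exhaustive.

\emph{Step 4: general $G$.} Every simple simply connected dual group has an elliptic parameter. To see this, take $\phi$ as in (a) or (b), or an unramified Coxeter action if the group is split. Lift it as in Step 2, and apply Lemma \ref{lem:twist} with $M=\wh T$.

Now use the non-toral parameter for $G_i$ over $F_i$, and elliptic parameters for the other factors. Shapiro's lemma gives a cocycle in the simply connected cover of the derived group of $\wh G$. By \ref{coind}, its image in $\wh G$ has the required properties.
\end{proof}

\end{document}
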